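\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MM}{\mathcal M}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pA}{\textup{(A)}}
\newcommand{\pT}{\textup{(T)}}

\title{Compact groups on which convergence for many rotations forces integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a compact group with Haar measure $m$, let $f:G\to\R$ be measurable, and let $(n_k)$ be a strictly increasing sequence of integers. Write $\Gamma_f$ for the set of $\alpha\in G$ for which the averages of $f(x\alpha^{n_k})$ converge for a.e.\ $x$. Write $\Gamma_{f,b}$ for the larger set where $f(x\alpha^{n_k})/k$ is bounded for a.e.\ $x$.

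For $n_k=k$ we find all compact groups, Abelian or not, on which $m(\Gamma_f)>0$, or $m(\Gamma_{f,b})>0$, implies $f\in L^1(G)$. Modulo a finite normal subgroup, they are the Abelian groups whose component group is procyclic and involves a set $P$ of primes with $\sum_{p\in P}1/p<\infty$. We also solve this problem along the primes and along every integer polynomial.

When $P$ is finite, for instance on the $p$-adic integers, we find all sequences for which $m(\Gamma_{f,b})>0$ implies $f\in L^1(G)$. For each relevant modulus $q$, the first $q$ terms must occupy a fixed positive proportion of the residue classes. The corresponding criterion fails for every infinite $P$.
\end{abstract}

\section{Introduction}

Buczolich \cite{B1} proved that a measurable function on the circle is integrable as soon as its Birkhoff averages converge almost everywhere for a set of rotations of positive measure. Buczolich and Keszthelyi \cite{BK} studied the same implication for the averages
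$$M_N^\alpha f(x)=\frac1{N+1}\sum_{k=0}^N f(x+n_k\alpha)$$
on a compact Abelian group $G$. They proved it for all strictly increasing sequences if $G$ is locally connected, and for $n_k=k$ if $G$ is the group $Z_p$ of $p$-adic integers. In both cases they needed only the boundedness of the tail $f(x+n_k\alpha)/k$. They also gave counterexamples when the dual group contains an infinite direct sum of copies of one $Z/p$, or contains $(Z/p)^2$ for infinitely many $p$. These results leave open groups such as $Z_2\times Z_3$, $Z_p\times Z_p$ and $\prod_p Z/p$, and they leave open which sequences work on $Z_p$.

Theorem \ref{thmain} settles the question about groups. It lists all compact groups on which the implication holds for ordinary averages, for averages along the primes, and for averages along a given polynomial. It also lists those on which it holds for all sequences at once. Commutativity and metrizability are not assumed. For example, on $\prod_{p\in P}Z_p$ the implication holds for ordinary averages exactly when $\sum_{p\in P}1/p<\infty$, and along the squares exactly when $P$ is finite.

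Theorem \ref{thres}, whose proof is the hardest, settles the question about sequences for the tail. On $Z_{p_1}\times\dots\times Z_{p_r}$, with distinct $p_i$, a bounded tail for many rotations forces integrability if and only if there is $c>0$ such that $n_1,\dots,n_q$ occupy at least $cq$ classes modulo $q$, for all $q=p_1^{a_1}\cdots p_r^{a_r}$. Connected Abelian factors and finite factors may be added. For groups involving infinitely many primes and arbitrary sequences, we obtain a necessary condition and a sufficient one, but no exact criterion. Theorem \ref{thinf} shows that counting the occupied classes is not enough there.

Our positive results rest on a second moment estimate in the pair $(x,\alpha)$, which corresponds to the use of Parseval's formula in \cite{B1} and \cite{BK}. The removal of a finite group and the sorting of rotations by the subgroup they generate are taken from \cite{BK}. Claim \ref{clnull} extends the construction in Theorems 4 and 6 of that paper. In Theorem \ref{thres} the well distributed part of the sequence may change with $q$, and there are many moduli of about the same size. We therefore choose a modulus at each point of $G$, using the conditional densities of a truncation of $|f|$. This choice is modelled on Shapley's theorem \cite{Sh} that the value of a convex game lies in its core.

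Let us recall some of the history of non-integrable functions with convergent averages. Major \cite{Ma} found a function whose averages under two ergodic transformations tend to different constants. Buczolich \cite{B2} showed that this happens for any two independent irrational rotations. On the circle, the rotation set of a non-integrable function is null, but it can be locally uncountable, by Svetic \cite{Sv}, and of Hausdorff dimension one, by \cite{B3}.

\section{Preliminaries}

Throughout, $G$ is a compact Hausdorff group and $G^0$ is its identity component. The Haar probability measure of any compact group is denoted by $m$. Quotients are taken by closed normal subgroups, and Abelian groups are written additively. For the structure theory we use, see \cite{HR} and \cite{RZ}. We write $\chi_L$ for the indicator of $L$, and $\varphi$, $\mu$ for the functions of Euler and M\"obius. Constants implied by $\ll$, $\asymp$ and $O$ may depend on the group, the sequence and the parameters $e$, $\eps$ below, but on nothing else.

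The sequence $(n_k)_{k\ge0}$ always consists of strictly increasing integers. For measurable $f:G\to\R$ put $M_N^\alpha f(x)=\frac1{N+1}\sum_{k=0}^Nf(x\alpha^{n_k})$ and, as in \cite{BK},
\begin{align*}
\Gamma_f&=\{\alpha: M_N^\alpha f(x)\text{ converges for a.e. }x\},\\
\Gamma_{f,0}&=\{\alpha: f(x\alpha^{n_k})/k\to0\text{ for a.e. }x\},\\
\Gamma_{f,b}&=\{\alpha: \sup\nolimits_{k\ge1}|f(x\alpha^{n_k})|/k<\infty\text{ for a.e. }x\}.
\end{align*}
Then $\Gamma_f\subset\Gamma_{f,0}\subset\Gamma_{f,b}$. Changing $f$ on a null set does not affect these sets, so we may take $f$ to be a Baire function. Then Fubini's theorem applies and the three sets are measurable. We consider two properties of the pair $(G,(n_k))$, one for the averages and one for the tail:
\begin{itemize}
\item[\pA] every measurable $f$ with $m(\Gamma_f)>0$ is in $L^1(G)$;
\item[\pT] every measurable $f$ with $m(\Gamma_{f,b})>0$ is in $L^1(G)$.
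\end{itemize}
Clearly \pT\ implies \pA.

Let $\pi:G\to G/F$ be a quotient map. The three sets of $f\circ\pi$ are the preimages of those of $f$, so counterexamples lift from $G/F$ to $G$. If $F$ is finite, then \pT\ also passes from $G/F$ to $G$. Indeed, given $f$ on $G$, the function $\tilde f(\pi x)=\max_{a\in F}|f(ax)|$ satisfies $\pi(\Gamma_{f,b})\subset\Gamma_{\tilde f,b}$.

\begin{definition}
A compact group $G$ is \emph{basic} if it is Abelian and
\begin{equation}\label{basic}
G/G^0\cong\prod_{p\in P}D_p,\qquad \sum_{p\in P}\frac1p<\infty,
\end{equation}
where $P$ is a set of primes, possibly empty, and each $D_p$ is either $Z_p$ or a nontrivial finite cyclic $p$-group. A compact group $G$ is \emph{admissible} if $G/F$ is basic for some finite normal subgroup $F$. We then write $P$ for the set of primes of $G/F$. Another choice of $F$ changes $P$ by a finite set.
\end{definition}

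If $G$ is Abelian, then $G^0$ is divisible. Hence every finite subgroup of $G/G^0$ is the image of a finite subgroup of $G$, and can be factored out. In particular, if $G$ is admissible and $P$ is finite, then for a suitable finite $F$
\begin{equation}\label{split}
G/F\cong C\times Z_{p_1}\times\dots\times Z_{p_r},
\end{equation}
where $C$ is connected Abelian, $r\ge0$, and the primes $p_i$ are distinct. The product splits because the torsion subgroup of the dual group is then divisible.

Now let $G$ be basic, and let $Q$ be the set of indices of its open subgroups. This set is closed under taking divisors, and $q/\varphi(q)\ll1$ on $Q$ by \eqref{basic}. For $n\ne0$ the subgroup $nG$ is open, and its index $\iota(n)$ is the largest divisor of $n$ in $Q$. For $d\in Q$ let $U_d$ be the set of those $\alpha$ for which the closed subgroup generated by $\alpha$ and $G^0$ is $dG$. These sets are disjoint. They cover almost all of $G$, since by the Borel--Cantelli lemma the $p$-th coordinate of a.e.\ $\alpha$ generates $D_p$ for all but finitely many $p$.

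For a fixed $e\in Q$ define
$$A_nh(x)=\int_{U_e}h(x+n\alpha)\,dm(\alpha).$$
This operator is self-adjoint and preserves positivity. For real $h,h'\in L^2(G)$,
\begin{equation}\label{corr}
\int_{U_e}\int_G h(x+n_k\alpha)h'(x+n_l\alpha)\,dm(x)\,dm(\alpha)=\langle h,A_{n_l-n_k}h'\rangle.
\end{equation}
Multiplication by $n\ne0$ carries $m$ to $\iota(n)\,m|_{nG}$ and maps $U_e$ into $U_{\iota(en)}$. So for $h\ge0$
\begin{equation}\label{dom}
A_nh(x)\le d\int_{U_d}h(x+z)\,dm(z),\qquad\text{where } d=\iota(en).
\end{equation}
In this situation $n$ is divisible by $d/\gcd(d,e)$, an element of $Q$ which is at least $d/e$.

\section{Main results}

We begin with the classification of the groups.

\begin{theorem}\label{thmain}
Let $G$ be a compact group.
\begin{enumerate}
\item[(a)] If $n_k=k$, or if $(n_k)$ is the sequence of primes, then each of \pA\ and \pT\ holds if and only if $G$ is admissible.
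\item[(b)] If $n_k=W(k)$ with $W\in\Z[t]$, then each of \pA\ and \pT\ holds if and only if $G$ is admissible and $W$ permutes $Z/p$ for all but finitely many $p\in P$.
\item[(c)] Each of \pA\ and \pT\ holds for all sequences if and only if $G/F$ is connected and Abelian for some finite normal subgroup $F$.
\end{enumerate}
\end{theorem}

\begin{remark}
A locally connected compact group has finitely many components, so (c) contains Theorem 1 of \cite{BK}. Part (a) contains Theorem 7 of \cite{BK}. The groups $Z_p\times Z_p$, $\prod_pZ/p$ and $SU(2)$ are not admissible, and the counterexamples of \cite{BK} do not apply to them. For the squares, the condition on $P$ in (b) is that $P$ be finite. For the cubes, it is that all but finitely many $p\in P$ be congruent to $2$ modulo $3$.
\end{remark}

Theorem \ref{thmain} will follow from a positive and a negative result. Here is the positive one.

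\begin{theorem}\label{thpos}
Let $G$ be basic. Then \pT\ holds in each of the following cases.
\begin{enumerate}
\item[(a)] There is a set $S$ of positive integers, of positive lower density, such that
\begin{equation}\label{count}
\#\{l\in S: k<l\le N,\ q\mid n_l-n_k\}\ll N/q
\end{equation}
for all $k\in S$, $q\in Q$ and $N>0$.
\item[(b)] $(n_k)$ is the sequence of primes.
\end{enumerate}
\end{theorem}

The following Claim reduces \pT\ to an $L^2$ estimate.

\begin{claim}\label{clmom}
Let $G$ be basic, $e\in Q$ and $K>0$. Suppose that for each bounded measurable $g\ge0$ with $\int g\,dm=1$ there is a measurable $\Phi\ge0$ on $G\times U_e$ such that
\begin{enumerate}
\item[(i)] if $\Phi(x,\alpha)>0$, then $g(x+n_k\alpha)\ge k/K$ for some $k\ge1$;
\item[(ii)] $\int_G\Phi(x,\alpha)\,dm(x)\ge1/K$ for all $\alpha\in U_e$;
\item[(iii)] $\|\Phi\|_{L^2(G\times U_e)}\le K$.
\end{enumerate}
Then $m(\Gamma_{f,b}\cap U_e)=0$ for every measurable $f\notin L^1(G)$.
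\end{claim}

\begin{proof}
Put $B=\Gamma_{f,b}\cap U_e$. The function $f^*(x,\alpha)=\sup_{k\ge1}|f(x+n_k\alpha)|/k$ is finite a.e.\ on $G\times B$. Since $f\notin L^1(G)$, for any $\lambda>0$ we can choose $g$ as above with $g\le|f|/\lambda$. Then $\Phi$ vanishes where $f^*<\lambda/K$. By the Cauchy--Schwarz inequality,
$$\frac{m(B)}K\le\int_{G\times B}\Phi\le K\,(m\times m)\big((G\times B)\cap\{f^*\ge\lambda/K\}\big)^{1/2}.$$
The right side tends to $0$ as $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thpos}]
Fix $e\in Q$ and $g$ as in Claim \ref{clmom}. It is enough to construct $\Phi$.

(a) Choose $c,c'>0$ with $\#(S\cap[1,t])\ge ct-c'$ for all $t\ge0$. Put
$$s=(1+c')/c,\qquad L_k=\{sg\ge k\},\qquad \Phi(x,\alpha)=\sum_{k\in S}\chi_{L_k}(x+n_k\alpha).$$
Then $1\le\sum_{k\in S}m(L_k)\le s$, so (i) and (ii) hold. For $k\in S$, by \eqref{dom} and \eqref{count},
\begin{align*}
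&\sum_{l\in S,\,l>k}A_{n_l-n_k}\chi_{L_l}(x)\\
&\quad\le\sum_{d\in Q}d\int_{U_d}\#\{l\in S:k<l\le sg(x+z),\ \iota(e(n_l-n_k))=d\}\,dm(z)\\
&\quad\ll\sum_{d\in Q}\int_{U_d}g(x+z)\,dm(z)=1.
\end{align*}
Now \eqref{corr} gives $\|\Phi\|_2^2\ll\sum_{k\in S}m(L_k)\ll1$.

(b) We use two standard consequences of Selberg's sieve \cite[Chapter 3]{HRi}. First, uniformly in $h\ge1$ and $y\ge2$,
\begin{equation}\label{twin}
\#\{p\le y: p\text{ and }p+h\text{ are prime}\}\ll\frac h{\varphi(h)}\,\frac y{\log^2y}.
\end{equation}
Second, call $t$ \emph{free} if it has no prime factor in $P$. For $z\ge2$ there are real weights $\lambda_t$, supported on free $t$, such that $\sum_{t\mid n}\lambda_t$ is nonnegative for all $n$ and equals $1$ for primes $n>z$, and
\begin{equation}\label{selb}
\sum_t|\lambda_t|\le z^2,\qquad
\sum_t\frac{\lambda_t}t=\Big(\sum_{t\le z,\ t\text{ free}}\frac{\mu^2(t)}{\varphi(t)}\Big)^{-1}\ll\frac1{\log z}.
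\end{equation}
The last bound uses $\prod_{p\in P}(1-1/p)>0$.

For $j\ge1$ put $I_j=\N\cap[2^{j-1},2^j)$, $L_j=\{4g\ge2^j\}$ and $a_j=2^{j-1}m(L_j)$. Then $1\le\sum a_j\le4$, and
$$\Phi(x,\alpha)=\sum_j\sum_{k\in I_j}\chi_{L_j}(x+n_k\alpha)$$
satisfies (i) and (ii). The diagonal terms contribute at most $4$ to $\|\Phi\|_2^2$. So (iii) follows if we show, for $i\le j$, that
\begin{equation}\label{sij}
\Sigma_{ij}:=\sum_{k\in I_i}\ \sum_{l\in I_j,\,l>k}\langle\chi_{L_i},A_{n_l-n_k}\chi_{L_j}\rangle\ll a_ia_j+2^{-j/4}.
\end{equation}
By Chebyshev's estimate there are $y_j\asymp j2^j$ with $n_l\le y_j$ for $l\in I_j$.

Suppose that $i\ge j/10$. By \eqref{twin}, for $q\in Q$ the number of pairs in $\Sigma_{ij}$ with $q\mid n_l-n_k$ is
$$\ll\frac{y_i}{i^2}\sum_{t\le y_j/q}\frac{qt}{\varphi(q)\varphi(t)}\ll\frac{y_iy_j}{i^2q}\ll\frac{2^{i+j}}q.$$
Grouping the pairs as in (a) and using \eqref{dom}, we get $\Sigma_{ij}\ll a_ia_j$.

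Suppose that $i<j/10$, and take $z=2^{j/10}$. By positivity,
$$\Sigma_{ij}\le\sum_{k\in I_i}\sum_t\lambda_t\langle\chi_{L_i},B_{t,k}\chi_{L_j}\rangle,
\qquad B_{t,k}=\sum_{1\le n\le y_j,\ t\mid n}A_{n-n_k}.$$
The operator $A_n$ multiplies a character $\gamma$ by $\int_{U_e}\gamma^n\,dm$. If $\gamma$ has infinite order, this integral vanishes for $n\ne0$, because $U_e$ is invariant under $G^0$. If $\gamma^e$ has finite order $q$, then on $U_e$ the values of $\gamma$ are equidistributed among the primitive $q$-th roots of unity. The formula for Ramanujan sums then gives
$$\int_{U_e}\gamma^n\,dm=\frac{m(U_e)}{\varphi(q)}\sum_{s\mid q,\ s\mid n}s\,\mu(q/s).$$
For free $t$ and $s\mid q$, the number of $n\le y_j$ with $t\mid n$ and $s\mid n-n_k$ is $y_j/(ts)+O(1)$. If $q>1$ the main terms cancel, and the eigenvalue of $B_{t,k}$ at $\gamma$ is $\ll\sum_{s\mid q}s/\varphi(q)\ll1$. Thus, in the operator norm of $L^2(G)$,
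$$B_{t,k}=\frac{y_j}t\,m(U_e)\,E+O(1),$$
where $E$ averages over the cosets of $eG$. We have $0\le\langle\chi_{L_i},E\chi_{L_j}\rangle\le e\,m(L_i)m(L_j)$, so \eqref{selb} yields
$$\Sigma_{ij}\ll2^i\,\frac{y_j}j\,m(L_i)m(L_j)+2^iz^22^{-(i+j)/2}\ll a_ia_j+2^{-j/4}.$$
This proves \eqref{sij}.
\end{proof}

To obtain counterexamples for the averages, and not only for the tail, we need some regularity of the sequence. The next condition is weaker than the ergodicity assumed in Theorem 6 of \cite{BK}.

\begin{definition}
The sequence $(n_k)$ \emph{has residue frequencies} if $\{k:n_k\equiv a\bmod q\}$ has a natural density for all $a\in\Z$ and $q\ge1$.
\end{definition}

\begin{theorem}\label{thneg}
If the compact group $G$ is not admissible, then for every $(n_k)$ there is a measurable $f\ge0$ with $f\notin L^1(G)$ and $m(\Gamma_{f,0})>0$. If $(n_k)$ has residue frequencies, then also $m(\Gamma_f)>0$. For Abelian $G$ these measures can be made equal to $1$.
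\end{theorem}

\begin{claim}\label{clnull}
Let $H$ be a compact metrizable group. Let $B$ be the set of $\alpha\in H$ for which the closure $O_\alpha$ of $\{\alpha^{n_k}:k\ge0\}$ is null. If $m(B)>0$, then there is a measurable $f\ge0$, $f\notin L^1(H)$, such that a.e.\ $\alpha\in B$ lies in $\Gamma_{f,0}$. If $(n_k)$ has residue frequencies, then a.e.\ $\alpha\in B$ lies in $\Gamma_f$.
\end{claim}

\begin{proof}
Let $V_j$ be the open ball of radius $1/j$ about the identity, in a bi-invariant metric. The measurable functions
$$\psi_j(\alpha)=m\{x:x\alpha^{n_k}\in V_j\text{ for some }k\}$$
decrease to $m(O_\alpha)$. So $B$ is measurable, and after passing to a subsequence we have $\sum_j\int_B\psi_j\,dm<\infty$. Choose continuous $f_j\ge0$ with integral $1$, vanishing outside $V_j$. Then $f=\sum f_j$ is not integrable. It is finite except possibly at the identity, which is a null set. By the Borel--Cantelli lemma, for a.e.\ $\alpha\in B$ and a.e.\ $x$ there is $j_0$ such that $f$ agrees with the continuous function $\sum_{j\le j_0}f_j$ at all the points $x\alpha^{n_k}$. This proves the assertion about $\Gamma_{f,0}$.

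Now assume that there are residue frequencies. It suffices to show that, for a.e.\ $\alpha$, the averages of all continuous functions converge everywhere. By the Peter--Weyl theorem we need only treat the coefficients of countably many finite-dimensional unitary representations $\varrho$. So it is enough that for a.e.\ $\alpha$ no eigenvalue of $\varrho(\alpha)$ lies in
$$\Lambda=\Big\{\lambda:|\lambda|=1,\ \frac1{N+1}\sum_{k=0}^N\lambda^{n_k}\text{ diverges}\Big\}.$$
By assumption $\Lambda$ contains no root of unity. It is null by Weyl's theorem \cite{We} that $(n_k\xi)$ is uniformly distributed modulo $1$ for a.e.\ real $\xi$.

The matrix $a=\varrho(\alpha)$ is Haar distributed in the compact Lie group $\varrho(H)$. The number of its distinct eigenvalues is the dimension of the span of its powers. By analyticity this number is locally constant on an open set of full measure. On that set the eigenvalues are locally real analytic functions of $a$. Consider one such function on a connected open set. If it is not constant, the preimage of $\Lambda$ is null. If it is constant, it is a root of unity, because the elements of finite order are dense in a compact Lie group.
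\end{proof}

\begin{proof}[Proof of Theorem \ref{thneg}]
A closed subgroup is either open or null. Call an element \emph{thin} if the closed subgroup it generates is null. By Claim \ref{clnull} it is enough to find a metrizable quotient of $G$ in which the thin elements have positive measure, and full measure if $G$ is Abelian.

Let $G$ be Abelian, and write $G/G^0=\prod_pD_p$ as the product of its pro-$p$ Sylow subgroups. If some $D_p/pD_p$ is infinite, then $G$ maps onto $(Z/p)^{\N}$. Otherwise each $D_p$ is a finitely generated $Z_p$-module, so it is the product of a finite group and some $Z_p^{r_p}$. If some $r_p\ge2$, then $G$ maps onto $Z_p^2$. If infinitely many $D_p$ are not procyclic, then $G$ maps onto the product of the corresponding groups $(Z/p)^2$. In these three quotients every element is thin.

In the remaining case $G/G^0$ is the product of a finite group and a procyclic group. Since $G$ is not admissible, the set $P'=\{p:D_p\ne0\}$ satisfies $\sum_{p\in P'}1/p=\infty$. By the second Borel--Cantelli lemma, a.e.\ element of the quotient $\prod_{p\in P'}Z/p$ has infinitely many zero coordinates, and so is thin.

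Now let $G$ be arbitrary, and suppose that the thin elements form a null set in every metrizable quotient $H$. Such an $H$ has an open Abelian subgroup $H_1$. In each coset of $H_1$ choose an element which is not thin. Intersect $H_1$ with the finitely many open subgroups generated by these elements. The result is open and central. By Schur's theorem, a group whose centre has finite index has a finite commutator subgroup. So the commutator subgroup of $H$ is finite.

By the Peter--Weyl theorem, any countable subset of $G$ is mapped injectively into some metrizable quotient. Hence the commutator subgroup $G'$ of $G$ is finite. The Abelian case shows that $G/G'$ is admissible. Then so is $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Polynomial sequences have residue frequencies. So do the primes, by the prime number theorem for arithmetic progressions. By Theorem \ref{thneg}, in all three parts \pA\ forces $G$ to be admissible. In the positive direction we may assume that $G$ is basic.

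(a) Apply Theorem \ref{thpos}. For $n_k=k$, condition \eqref{count} holds with $S=\N$.

(b) Let $D=\deg W$. Wan \cite{Wan} proved that if $W$ does not permute $Z/p$, then it takes at most $p-(p-1)/D$ values there. Suppose that this happens for all $p$ in an infinite set $P'\subset P$. Then in the quotient $\prod_{p\in P'}Z/p$ every $O_\alpha$ is null, and \pA\ fails by Claim \ref{clnull}.

For the converse choose $k_0$ with $w=W'(k_0)\ne0$. Take an integer $p_0\ge|w|$ so large that $W$ permutes $Z/p$ for all $p\in P$ with $p>p_0$, and that $D\sum_{p\in P,\,p>p_0}1/p<1/2$. Put $b=|w|\,p_0!$ and
$$S=\{k\ge1:k\equiv k_0\bmod b,\ \ p\nmid W'(k)\text{ for all }p\in P\cap(p_0,k]\}.$$
For $p>p_0$ the polynomial $W'$ has fewer than $D$ roots modulo $p$. So the second condition removes at most
$$\sum_{p\in P\cap(p_0,N]}D\Big(\frac N{bp}+1\Big)\le\frac N{2b}+o(N)$$
terms up to $N$ from the progression. Thus $S$ has positive lower density.

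Let $k<l$ be in $S$. Write $W(l)-W(k)=(l-k)t$, so that $t\equiv W'(l)\bmod(l-k)$. Then $t\equiv w\bmod b$, so each prime $p\le p_0$ divides $t$ and $w$ to the same power. Suppose that $p\in P$, $p>p_0$, divides $t$. The permutation property gives $p\mid l-k$. Hence $p\le l$ and $p\mid W'(l)$, which contradicts $l\in S$. Therefore any $q\in Q$ dividing $W(l)-W(k)$ divides $w(l-k)$. This gives \eqref{count}.

(c) For a connected Abelian group $Q=\{1\}$, and \eqref{count} holds for every sequence. Conversely, suppose that \pA\ holds for all sequences, and let $H=G/F$ be basic. The sequence $n_k=(k+1)!$ has residue frequencies, and $n_k\alpha\to0$ for every $\alpha\in H/H^0$. If $H/H^0$ were infinite, Claim \ref{clnull} would contradict \pA. So it is finite, and can be factored out.
\end{proof}

\begin{remark}
For irregular sequences \pA\ can hold while \pT\ fails. Let $G=(Z/2)^{\N}$, and suppose that $\{k:n_k\text{ is even}\}$ has no density. Then $M_N^\alpha f(x)$ converges only if $f(x+\alpha)=f(x)$. So $\Gamma_f$ is the group of a.e.\ periods of $f$. If this group has positive measure, then it is open, and $f$ is essentially bounded.
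\end{remark}

We now turn to \pT\ for arbitrary sequences. Denote by $R(q,N)$ the number of residue classes modulo $q$ occupied by $n_1,\dots,n_N$.

\begin{theorem}\label{thres}
\begin{enumerate}
\item[(a)] Let $G$ be any compact group. If \pT\ holds, then there is $c>0$ such that
\begin{equation}\label{res}
R(q,N)\ge cN\quad\text{whenever $Z/q$ is a quotient of $G$ and $1\le N\le q$.}
\end{equation}
If there is no such $c$, then $\Gamma_{f,0}=G$ for some measurable $f\notin L^1(G)$.
\item[(b)] Let $G$ be admissible with finite $P$, written as in \eqref{split}. Then \pT\ holds if and only if
\begin{equation}\label{resq}
\inf\big\{R(q,q)/q:\ q=p_1^{a_1}\cdots p_r^{a_r},\ a_i\ge0\big\}>0.
\end{equation}
\end{enumerate}
\end{theorem}

For example, $n_k=2^k$ has property \pT\ on $Z_p$ exactly when $p$ is odd, since then the order of $2$ modulo $p^a$ is $\gg p^a$.

The proof uses two Claims. The first one produces the counterexamples.

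\begin{claim}\label{cltail}
Let $L_j\subset G$ be measurable sets and $N_j$ positive integers with $N_jm(L_j)\ge2^j$. Suppose that for every $\alpha\in G$
\begin{equation}\label{hit}
\sum_{j\ge1}m\{x:x\alpha^{n_k}\in L_j\text{ for some }1\le k\le N_j\}<\infty.
\end{equation}
Then $f=\sum_j2^{-j}N_j\chi_{L_j}$ is finite a.e., $f\notin L^1(G)$, and $\Gamma_{f,0}=G$.
\end{claim}

\begin{proof}
By \eqref{hit} we have $\sum m(L_j)<\infty$, so $f$ is finite a.e. Each summand has integral at least $1$. Fix $\alpha$. For a.e.\ $x$ and all large $j$, the relation $x\alpha^{n_k}\in L_j$ with $k\ge1$ forces $k>N_j$. Thus $\limsup_k f(x\alpha^{n_k})/k\le\sum_{j\ge j_0}2^{-j}$ for all large $j_0$.
\end{proof}

The second Claim needs some notation. Let $r\ge1$ and $G=G_1\times\dots\times G_r$, where $G_1=C\times Z_{p_1}$ and $G_i=Z_{p_i}$ for $i>1$. Then $Q$ is the set of the numbers $q$ in \eqref{resq}. We take $e=1$, so that $U_1=\prod_i(G_i\setminus p_iG_i)$. For $n\in\Z$ define operators acting on the $i$-th variable by
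$$E^i_nh(x)=\int_{G_i}h(x+nz)\,dm(z),\qquad A_n^ih(x)=\int_{G_i\setminus p_iG_i}h(x+nz)\,dm(z).$$
They are self-adjoint and commute, and $A_n=\prod_iA_n^i$. If $n\ne0$, then $E_n^i$ averages over the cosets of $p_i^aG_i$, where $p_i^a$ is the $p_i$-part of $n$. Also $E_0^i=\Id$. Since $A_n^i=E_n^i-p_i^{-1}E^i_{p_in}$, for $q\in Q$ we have
\begin{equation}\label{vanish}
A_n^i(\Id-E_q^i)=0\quad\text{unless the $p_i$-part of $q$ divides $n$.}
\end{equation}

Let $I,J$ be complementary subsets of $\{1,\dots,r\}$, possibly empty. We write $G_I$, $E_n^I$ and $A_n^I$ for the products over $i\in I$, and $x=(x_I,x_J)$. Thus $E_1^I$ integrates out $x_I$. Every $q\in Q$ factors as $q=uv$, where $u$ is composed of the primes indexed by $I$, and $v$ of those indexed by $J$. The letters $u,v$ will always have this meaning. Put
$$\Delta_q^J=E_u^I\prod_{i\in J}(\Id-E_v^i),\qquad\text{so that}\qquad\sum_J\Delta_q^J=\Id.$$
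For each $q\in Q$ choose $S_q\subset\{1,\dots,q\}$ with $\#S_q=R(q,q)$ such that the $n_k$, $k\in S_q$, are distinct modulo $q$.

\begin{claim}\label{clcore}
Let $X_u\subset G_I$, $Y_v\subset G_J$ and $L_{uv}\subset X_u\times Y_v$ be measurable. Assume that the $Y_v$ are pairwise disjoint and that only finitely many $L_{uv}$ are nonempty. Suppose that
$$\sum_qq\,m(L_q)\le a,\qquad\Big(\sum_uu\,m(X_u)\Big)\Big(\sum_vv\,m(Y_v)\Big)\le b,$$
and that $\sum_uuE_1^I\chi_{L_{uv}}\le\eta$ for every $v$. Then for $0<\eps<1$
$$\Sigma:=\int_{U_1}\int_G\Big|\sum_q\sum_{k\in S_q}(\Delta_q^J\chi_{L_q})(x+n_k\alpha)\Big|^2dm(x)\,dm(\alpha)\ll\eta\,b^{\eps}a^{1-\eps}.$$
\end{claim}

\begin{proof}
Let $\MM$ be the composition, over $i\in J$, of the maximal operators $h\mapsto\sup_{n\in\Z}E_n^i|h|$. As in Cairoli \cite{Ca}, Doob's inequality in each variable shows that $\MM$ is bounded on $L^s(G_J)$ for $1<s<\infty$. Put $T_v=\prod_{i\in J}(\Id+E_v^i)$. For $h\ge0$ we have $A_n^Jh\le\MM h$ and $T_vh\le2^r\MM h$. By duality, for functions $h_v\ge0$ on $G_J$,
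\begin{equation}\label{dual}
\Big\|\sum_vT_vh_v\Big\|_s\le C_{r,s}\Big\|\sum_vh_v\Big\|_s\qquad(1<s<\infty).
\end{equation}

By \eqref{corr},
$$\Sigma=\sum_{q=uv}\ \sum_{q'=u'v'}\ \sum_{k\in S_q}\ \sum_{l\in S_{q'}}\big\langle\Delta_q^J\chi_{L_q},A_{n_l-n_k}\Delta_{q'}^J\chi_{L_{q'}}\big\rangle.$$
Write $j(v)=\lfloor\log_2v\rfloor$. By symmetry, $\Sigma$ is at most twice the sum of the absolute values of the terms with $j(v')\le j(v)$. By \eqref{vanish}, a term vanishes unless $v\mid n_l-n_k$. Put
$$w_q=E_u^IT_v\chi_{L_q}\ge|\Delta_q^J\chi_{L_q}|,\qquad h_{u',j'}=\sum_{j(v')=j'}T_{v'}\chi_{L_{u'v'}}.$$
If $j(v')=j'$ and $l\in S_{u'v'}$, then $l<2^{j'+1}u'$. We first sum over these $v'$, and only then bound $A^J_{n_l-n_k}$ by $\MM$. This gives
\begin{equation}\label{s1}
\Sigma\le2\sum_{q=uv}\ \sum_{j'\le j(v)}\ \sum_{u'}\ \sum_{1\le l<2^{j'+1}u'}\ \sum_{\substack{k\in S_q\\ v\mid n_l-n_k}}\big\langle A^I_{n_l-n_k}w_q,\ E_{u'}^I\MM h_{u',j'}\big\rangle.
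\end{equation}

Fix $q$ and $l$. The differences $n_l-n_k$ in the innermost sum are divisible by $v$ and distinct modulo $uv$. Hence they are distinct modulo $u$. Any $z\in\prod_{i\in I}(G_i\setminus p_iG_i)$ generates $G_I/uG_I\cong Z/u$, so the points $(n_l-n_k)z$ lie in different cosets of $uG_I$. The function $w_q$ is nonnegative and invariant under $uG_I$. Therefore
$$\sum_{\substack{k\in S_q\\ v\mid n_l-n_k}}A^I_{n_l-n_k}w_q\le uE_1^Iw_q=T_v\big(uE_1^I\chi_{L_{uv}}\big).$$
The right side does not depend on $x_I$. So once we substitute it in \eqref{s1}, the operator $E^I_{u'}$ can be dropped. Moreover $\sum_uuE_1^I\chi_{L_{uv}}\le\eta\chi_{Y_v}$. With $W_j=\sum_{j(v)=j}T_v\chi_{Y_v}$ we obtain
\begin{equation}\label{s2}
\Sigma\le4\eta\sum_{j'\le j}\ \sum_{u'}2^{j'}u'\,\langle W_j,\MM h_{u',j'}\rangle.
\end{equation}

Consider the disjoint unions $Y^j=\bigcup_{j(v)=j}Y_v$ and $L^{u',j'}=\bigcup_{j(v')=j'}L_{u'v'}$. For fixed $x_I$ apply H\"older's inequality on $G_J$ with exponents $1/\eps$ and $1/(1-\eps)$. The maximal inequality and \eqref{dual} give
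$$\int_{G_J}W_j\cdot\MM h_{u',j'}(x_I,\cdot)\,dm\ll m(Y^j)^\eps\ m\{x_J:(x_I,x_J)\in L^{u',j'}\}^{1-\eps}.$$
The right side vanishes unless $x_I\in X_{u'}$. Integrating over $X_{u'}$ and using H\"older's inequality again, we get
$$2^{j'}u'\langle W_j,\MM h_{u',j'}\rangle\ll2^{-\eps(j-j')}\big(u'm(X_{u'})\,2^jm(Y^j)\big)^\eps\big(2^{j'}u'm(L^{u',j'})\big)^{1-\eps}.$$
For fixed $j-j'$, a third application of H\"older's inequality bounds the sum of the right side over $(u',j')$ by $2^{-\eps(j-j')}b^\eps a^{1-\eps}$. Summing over $j-j'\ge0$ in \eqref{s2} proves the Claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thres}]
(a) Suppose that there is no $c$ as in \eqref{res}. Choose quotients $Z/q_j$ and $N_j\le q_j$ with $R(q_j,N_j)\le4^{-j}N_j$. In particular $N_j\ge4^j$. Let $L_j$ be the preimage of a set of $\lceil2^jq_j/N_j\rceil$ elements of $Z/q_j$. Then $2^j\le N_jm(L_j)\le2^{j+1}$. The $j$-th term of \eqref{hit} is at most $R(q_j,N_j)m(L_j)\le2^{1-j}$, so Claim \ref{cltail} applies.

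(b) Necessity follows from (a). For sufficiency we may assume that $F$ is trivial, and by Theorem \ref{thmain}(c) that $r\ge1$. For $e\in Q$, multiplication by $e$ carries $m|_{U_1}$ to a multiple of $m|_{U_e}$. The sequence $(en_k)$ also satisfies \eqref{resq}, since multiplication by $e$ is at most $e$-to-one modulo $q$. So it is enough to verify the hypothesis of Claim \ref{clmom} for $e=1$. Fix a bounded $g\ge0$ with $\int g\,dm=1$.

\emph{Choosing a modulus at each point.}
For $B\subset\{1,\dots,r\}$ let $g_B(x_B)$ be the integral of $g$ over the variables outside $B$. Thus $g_\emptyset=1$. All these functions are positive a.e.\ with respect to $g\,dm$. For $i\notin B$ put $t_i(B)=g_{B\cup\{i\}}/g_B$. If $B\subset B'$ and $i\notin B'$, then
$$\int\frac{g\,dm}{t_i(B)}\le\int g_B\,dm=1,\qquad
\int\frac{t_i(B)}{t_i(B')}\,g\,dm\le\int_{\{g_B>0\}}\frac{g_{B\cup\{i\}}\,g_{B'}}{g_B}\,dm\le1.$$
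For the last inequality, integrate in $x_i$ first. By Markov's inequality there are $K=K(r)\ge1$ and a set $\Omega$ with $\int_\Omega g\,dm\ge1/2$, on which all the $g_B$ are positive and
\begin{equation}\label{super}
t_i(B)\ge1/K,\qquad t_i(B')\ge t_i(B)/K\qquad(B\subset B',\ i\notin B').
\end{equation}

Put $\theta=1/r!$. For an ordering $\pi$ of $\{1,\dots,r\}$ let $\pi_{<i}$ be the set of predecessors of $i$. For $i\in B$ define
$$\sigma_i^B=\prod_\pi t_i(B\cap\pi_{<i})^\theta,\qquad\sigma_i=\sigma_i^{\{1,\dots,r\}}.$$
Then $\sigma_i^B$ depends only on $x_B$. For each $\pi$ the product over $i\in B$ telescopes, so $\prod_{i\in B}\sigma_i^B=g_B$. On $\Omega$ we have $\sigma_i^B\ge1/K$ and $\sigma_i\ge\sigma_i^B/K$.

Let $[s]_i$ be the least of the numbers $1,p_i,p_i^2,\dots$ which is at least $s$. Then $[s]_i\asymp s$ for $s\ge1/K$. Our modulus is
$$\kappa(x)=\prod_{i=1}^r[\sigma_i(x)]_i\asymp g(x)\qquad(x\in\Omega).$$
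It takes finitely many values, all in $Q$. Put $\Omega_q=\Omega\cap\{\kappa=q\}$ and
$$\Phi(x,\alpha)=\sum_q\sum_{k\in S_q}\chi_{\Omega_q}(x+n_k\alpha).$$
Condition (i) of Claim \ref{clmom} holds, because $k\le q\ll g$ on $\Omega_q$ for $k\in S_q$. Condition (ii) holds, because by \eqref{resq}
$$\sum_q\#S_q\,m(\Omega_q)\gg\int_\Omega\kappa\,dm\gg1.$$
It remains to prove (iii).

\emph{Splitting $\Omega$.}
Fix complementary sets $I,J$, and put $\rho=g/(g_Ig_J)$ on $\Omega$. By \eqref{super}, for every ordering $\pi$ we have $\prod_{i\in J}t_i(\pi_{<i})\ge K^{-r}g_J$. For an ordering which lists $I$ first, this product equals $g/g_I=\rho g_J$. Taking the geometric mean over $\pi$, we find
\begin{equation}\label{gain}
\prod_{i\in J}\sigma_i\gg\rho^\theta g_J\quad\text{on }\Omega.
\end{equation}

Partition $\Omega$ into sets $\Omega^\tau$ according to the value $\tau=(\tau_1,\dots,\tau_r)$ of the ratios
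$$\tau_i=\frac{[\sigma_i]_i}{[\sigma_i^I]_i}\quad(i\in I),\qquad\tau_i=\frac{[\sigma_i]_i}{[\sigma_i^J]_i}\quad(i\in J).$$
We keep only the $\tau$ with $\Omega^\tau\ne\emptyset$. Each $\tau_i$ is a power of $p_i$ with integer exponent, and $\tau_i\gg1$. Write $\tau_I=\prod_{i\in I}\tau_i$, define $\tau_J$ likewise, and put $|\tau|=\tau_I\tau_J$. On $\Omega^\tau$ we have $\rho\asymp|\tau|$, so \eqref{gain} gives
\begin{equation}\label{tauj}
\tau_J\gg|\tau|^\theta.
\end{equation}

Fix $\tau$ and put $L_q^{J,\tau}=\Omega^\tau\cap\Omega_q$. Let $X_u$ be the set of those $x_I$ at which all the $\sigma_i^I$, $i\in I$, are defined and at least $1/K$, and
$$\tau_I\prod_{i\in I}[\sigma_i^I(x_I)]_i=u.$$
Define $Y_v\subset G_J$ in the same way. Then $L_{uv}^{J,\tau}\subset X_u\times Y_v$. The $X_u$ are disjoint, and $u\asymp\tau_Ig_I$ on $X_u$. The $Y_v$ are disjoint, and $v\asymp\tau_Jg_J$ on $Y_v$. Since $g$, $g_I$ and $g_J$ have integral $1$,
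$$\sum_qq\,m(L_q^{J,\tau})\ll1,\qquad\sum_uu\,m(X_u)\ll\tau_I,\qquad\sum_vv\,m(Y_v)\ll\tau_J.$$
Finally $\sum_uuv\chi_{L_{uv}^{J,\tau}}\ll g\,\chi_{Y_v}$. Integrating in $x_I$ and using \eqref{tauj}, we get
$$\sum_uuE_1^I\chi_{L_{uv}^{J,\tau}}\ll\frac{g_J\chi_{Y_v}}v\ll\frac1{\tau_J}\ll|\tau|^{-\theta}.$$

\emph{Summing the pieces.}
Claim \ref{clcore} now applies with $a\ll1$, $b\ll|\tau|$, $\eta\ll|\tau|^{-\theta}$ and $\eps=\theta/2$. It shows that
$$\Phi_{J,\tau}(x,\alpha)=\sum_q\sum_{k\in S_q}\big(\Delta_q^J\chi_{L_q^{J,\tau}}\big)(x+n_k\alpha)$$
has norm $\ll|\tau|^{-\theta/4}$ in $L^2(G\times U_1)$. We have $\Phi=\sum_J\sum_\tau\Phi_{J,\tau}$. The exponents of the $\tau_i$ are bounded below, so $\sum_\tau|\tau|^{-\theta/4}$ is at most a product of $r$ convergent geometric series. Hence $\|\Phi\|_2\ll1$, which is (iii).
\end{proof}

By Theorem \ref{thres}, condition \eqref{res} is equivalent to \pT\ on the admissible groups with finite $P$. These are the only compact groups for which this is true. For groups which are not admissible, take $n_k=k$ in Theorem \ref{thneg}. The other groups are covered by our last theorem.

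\begin{theorem}\label{thinf}
Let $G$ be admissible with infinite $P$. Then there are a strictly increasing sequence $(n_k)$ and a measurable $f\notin L^1(G)$ such that $R(q,N)\ge N/16$ for all integers $1\le N\le q$, and $\Gamma_{f,0}=G$.
\end{theorem}

\begin{proof}
We may work in the quotient $\prod_{p\in P}Z/p$. Put $n_0=0$, $n_1=1$ and $N_0=1$. For $j\ge1$ let $\delta_j=2^{-j}/N_{j-1}$ and $N_j=2^j\delta_j^{-2}$. Choose distinct primes $p_j,p_j'\in P$ larger than $N_j$. By the Chinese remainder theorem there is $a_j>\max(N_j\cdot N_j!,\,n_{N_{j-1}})$ such that, with $b_j=a_j+N_j!$,
$$a_j\equiv1\bmod N_j!,\qquad p_j\mid a_j,\qquad p_j'\mid b_j.$$
In the block $N_{j-1}<k\le N_j$ put $n_k=a_jk$ for even $k$, and $n_k=b_jk$ for odd $k$. The size of $a_j$ makes the sequence strictly increasing.

Let $2\le N\le q$. The interval $(N/2,N]$ meets at most two blocks. So some block, say the $j$-th, contains at least $N/4$ consecutive indices not exceeding $N$. The numbers $a_j$ and $b_j$ are coprime. If $q$ has a prime factor $p>N_j$, then one of them is prime to $p$, and our terms of the corresponding parity are distinct modulo $p$. Otherwise $a_j$ is prime to $q$, and our terms of even index are distinct modulo $q$. In both cases $R(q,N)\ge\max(1,N/8-1)\ge N/16$.

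Choose $B_j\subset Z/p_j$ and $B_j'\subset Z/p_j'$ of measure between $\delta_j$ and $2\delta_j$. Let
$$L_j=\{x:x_{p_j}\in B_j,\ x_{p_j'}\in B_j'\}.$$
Then $N_jm(L_j)\ge2^j$. Suppose that $k$ is in the $j$-th block and $x+n_k\alpha\in L_j$. Then $x_{p_j}\in B_j$ if $k$ is even, and $x_{p_j'}\in B_j'$ if $k$ is odd. So the $j$-th term of \eqref{hit} is at most $4\delta_j+4\delta_j^2N_{j-1}\le8\cdot2^{-j}$. Claim \ref{cltail} completes the proof.
\end{proof}

\end{document}
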